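\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tM}{\widetilde{M}}

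\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Regularity of powers of ideals of projective schemes]
{Regularity of powers of ideals of projective schemes with applications to Veronese rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Castelnuovo--Mumford regularity of every power of the ideal $I$ of a
projective scheme $X$ embedded by a sufficiently ample line bundle. Over any field, and with
no hypothesis on the singularities of $X$, we prove that
$\reg(I^s)=\max\{2s,\,s+\reg(I)-1\}$ for all $s\geq1$. In particular, $I^s$ has a linear
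resolution as soon as $s>\dim X$. We also show that all large powers of a linearly presented
ideal of quadrics have linear resolutions if its zero set contains no line and no conic. For
Veronese subrings of graded algebras we obtain effective bounds, and in characteristic zero we
compute the regularity of all powers of the ideal of every Veronese variety.
\end{abstract}
\keywords{Castelnuovo--Mumford regularity, powers of ideals, linear resolution, symmetric
product, Veronese ring}
\thanks{AMS Subject Classification (2020): 13D02, 13A30, 14F17, 14N05}
\maketitle

\section{Introduction}

Mumford showed in \cite{Mum} that a projective variety is cut out by quadrics once its
embedding is positive enough. Green \cite{Gr}, and later Ein and Lazarsfeld \cite{EL}, proved
for smooth varieties that any prescribed number of steps of the resolution then becomes
linear. Results of this kind for arbitrary graded algebras and schemes were obtained by
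Eisenbud, Reeves and Totaro \cite{ERT} and by Sidman and Smith \cite{SS}. The whole resolution
is almost never linear, because the regularity of the ideal exceeds the dimension of the
scheme. In this paper, we show that this obstruction disappears on passing to powers of the
ideal, and we find the regularity of each power.

For a homogeneous ideal $I$, Cutkosky, Herzog and Trung \cite{CHT} and Kodiyalam \cite{Kod}
proved that $\reg(I^s)$ is a linear function of $s$ for $s\gg0$. The slope is understood. The
constant term, and the point from which linearity holds, are hard to determine even for
quadrics: Conca \cite{Con06} found an ideal of quadrics with a linear resolution whose square
does not have one. Outside the monomial case, exact answers have come from special structure.
Jayanthan, Kumar and Sarkar \cite{JKS}, whose work is the starting point of ours, bounded the
regularity of powers of quadratic sequences and deduced formulas for several binomial ideals.
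All powers have linear resolutions for rational normal curves \cite{Con00} and scrolls
\cite{BCV15}. Raicu \cite{Rai18} treated generic determinantal ideals in characteristic zero.
For $2\times2$ minors, his answer can be written as $\reg(I^s)=\max\{2s,s+\reg(I)-1\}$.

For general classes of schemes, the known results are estimates. In dimension zero one has
$\reg(I^s)\leq s\reg(I)$, \cite{Cha,GGP}. For a smooth complex variety of codimension $e$ cut
out by quadrics, Bertram, Ein and Lazarsfeld \cite{BEL} proved that the sheaf $\cI^s$ is
$(2s+e-1)$-regular, a bound which grows with the embedding. Ein, H\`a and Lazarsfeld \cite{EHL}
showed for smooth complex varieties that $I^s$ is saturated in degrees at least $s\reg(I)$. Wahl
\cite{Wahl} proved that $H^1(\cI^2(a))=0$ for $a\geq3$ for large embeddings of smooth varieties
and for Veronese varieties. Vermeire \cite{Ver02} obtained vanishing theorems for powers of
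ideal sheaves from the geometry of secant varieties.

Our main result says that the formula for $2\times2$ minors holds for every projective scheme
in every sufficiently positive embedding. The scheme may be singular, reducible or nonreduced,
and the amount of positivity required does not depend on $s$.

\begin{theorem}\label{main}
Let $X$ be a projective scheme of dimension $n\geq1$ over a field $\K$, and let $p\geq1$. For
every sufficiently ample line bundle $L$, the ideal $I\subset S=\Sym H^0(X,L)$ of $X$ has the
following properties for all $s\geq1$.
\begin{enumerate}
\item $\reg(I^s)=\max\{2s,\ s+\reg(I)-1\}$. Here $\reg(I)=n+2$ if $H^n(X,\cO_X)\neq0$, and
$\reg(I)=n+1$ otherwise. In particular, $I^s$ has a linear resolution for $s\geq n+1$.
\item $I^s=(I^s)^{\sat}\cap\m^{2s}$, where $\m$ is the homogeneous maximal ideal of $S$.
\item The minimal free resolution of $I^s$ is linear for $p$ steps.
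\end{enumerate}
\end{theorem}

The proof uses Fujita's vanishing theorem on products of $X$, in the tradition of
\cite{Gr,Wahl,SS}. Its main step is to realize the sheaf associated to $I^j/I^{j+1}$, for all
large $L$ at once, as the direct image of a twist of a single coherent sheaf on
$X\times X^{(b)}$, where $X^{(b)}$ is a symmetric product. The support of this sheaf accounts
for the term of slope one in the formula, and an elementary calculation on affine charts
accounts for the term $2s$.

For the constant term alone, a much weaker hypothesis suffices.

\begin{theorem}\label{main2}
Let $I\neq0$ be a linearly presented ideal generated by quadrics in a polynomial ring over a
field. If the projective zero set of $I$ over the algebraic closure contains no line and no
conic, then $\reg(I^s)=2s$ for $s\gg0$.
\end{theorem}

When the zero set is empty, this is due to Eisenbud, Huneke and Ulrich \cite{EHU}. For linearly
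presented edge ideals the same conclusion, conjectured by Nevo and Peeva, was recently proved by
H\`a \cite{Ha}. For Veronese rings, we obtain explicit bounds.

\begin{theorem}\label{main3}
Let $P=\K[x_0,\dots,x_m]$ with $m\geq1$, let $J\subset P$ be a homogeneous ideal, and put
$A=P/J$. Let $I\subset\Sym(A_d)$ be the defining ideal of the Veronese ring $A^{(d)}$, and assume
that $I\neq0$.
\begin{enumerate}
\item If $d\geq3$ and $J$ is generated in degrees less than $2d$, then $\reg(I^s)=2s$ for
$s\gg0$. This fails if $J$ is generated by one form of degree $2d$.
\item If $\chara\K=0$, $J=0$ and $d\geq2$, then for all $s\geq1$,
\[\reg(I^s)=\max\Big\{2s,\ s+m+1-\Big\lceil\frac{m+1}{d}\Big\rceil\Big\}.\]
\item Suppose that $\chara\K=0$, $J\neq0$, $\dim A=n+1\geq2$, and $\reg(J^c)\leq\delta c$ for all
$c\geq1$. If $d\geq\delta+n$, then $\reg(I^s)\leq\max\{2s,s+n+1\}$ for all $s\geq1$.
\end{enumerate}
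\end{theorem}

A number $\delta$ as in (3) always exists, by \cite{CHT,Kod}.

\section{Regularity of powers of ideals of projective schemes}

This section is devoted to Theorem \ref{main}. Regularity and cohomology are unaffected by field
extensions, so $\K$ is assumed to be algebraically closed in the rest of the paper.

\begin{notation}
Fix a projective scheme $X$ of dimension $n\geq1$ and a very ample line bundle $H$ on $X$. A
statement holds for \emph{sufficiently ample} $L$, or for $L\gg0$, if there is an integer $d_0$
such that it holds whenever $L\otimes H^{-d_0}$ is nef. We write
\[V=H^0(X,L),\qquad S=\Sym V,\qquad W=I_2,\qquad M_j=I^j/I^{j+1},\]
where $I$ is the kernel of $S\to\bigoplus_aH^0(X,L^a)$. The ideal sheaf of the diagonal in
$X\times X$ is denoted by $\cI_\Delta$.
\end{notation}

For a finitely generated graded $S$-module $M$, we have
$\reg M=\max\{a+i:H^i_\m(M)_a\neq0\}$. The spaces $H^0_\m(M)_a$ and $H^1_\m(M)_a$ are the kernel
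and the cokernel of $M_a\to H^0(\tM(a))$, and $H^{i+1}_\m(M)_a=H^i(\tM(a))$ for $i\geq1$. We
collect three standard facts.

\begin{obs}\label{standard}
(1) If $M$ is generated in degrees at most $r$ and $H^i_\m(M)_{r+1-i}=0$ for all $i\geq0$, then
$\reg M\leq r$. Indeed, $M/H^0_\m(M)$ is $r$-regular by \cite[Theorem 4.3]{Eis}. Hence
$H^0_\m(M)$ is generated in degrees at most $r+1$, and it vanishes in degree $r+1$.

(2) Let $\cF$ be a coherent sheaf and $H'$ an ample line bundle on a projective scheme over $\K$.
Fujita's theorem \cite{Fuj}, \cite[Theorem 1.5]{Kee} gives an integer $d_0$ such that
$H^i(\cF\otimes L')=0$ for $i>0$ whenever $L'\otimes H'^{-d_0}$ is nef. In particular, a given
finite exact sequence of coherent sheaves stays exact when we twist by a sufficiently ample line
bundle and take global sections.

(3) For $L\gg0$, the bundle $L$ is very ample and $I$ is generated by $W$. To see the latter, put
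$Z_a=H^0(\cI_\Delta\otimes(L^a\boxtimes L))$. By (2) on $X^2$, the map
$H^0(L^a)\otimes V\to H^0(L^{a+1})$ is onto for all $a\geq1$, with kernel $Z_a$. Apply (2) on
$X^3$ to the kernel of the restriction of $\cO_X\boxtimes\cI_\Delta$ to $\{x_1=x_2\}$. This shows
that $V\otimes Z_a\to Z_{a+1}$ is onto for all $a\geq1$. So the kernel of
$(S/I)\otimes V\to S/I$ is generated by $Z_1$, and $I_{a+1}=VI_a$ for $a\geq2$.
\end{obs}

We first study the affine counterpart of $I$, in which $V$ is replaced by the whole coordinate
ring of an affine scheme.

\begin{definition}
Let $B\neq0$ be a commutative $\K$-algebra and let $S_B=\Sym_\K(B)$. The linear form given by
$f\in B$ is written $[f]$, and $z=[1]$. Let $I_B\subset S_B$ be the ideal generated by the
quadrics
\[q(f,h)=[f][h]-z[fh],\qquad f,h\in B,\]
and put $M_j(B)=I_B^j/I_B^{j+1}$. The image of $I_B$ in $S_B/(z-1)$ is the kernel $\mathfrak a$ of
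the map $S_B/(z-1)\to B$, $[f]\mapsto f$. Let $G_j(B)$ be the $B$-module
$\mathfrak a^j/\mathfrak a^{j+1}$. For a homogeneous element $m\in M_j(B)$, let
$\overline m\in G_j(B)$ be obtained by setting $z=1$.
\end{definition}

Thus $G_j(B)$ is the direct limit of the spaces $M_j(B)_a$ under multiplication by $z$, and
$\overline{[f]m}=f\overline m$.

\begin{lemma}\label{affine}
Every power of $I_B$ has a linear resolution, that is, $\Tor_t^{S_B}(I_B^s,\K)_a=0$ for
$a\neq2s+t$. The map $M_j(B)_a\to G_j(B)$ is surjective for $a\geq2j+1$ and bijective for
$a\geq2j+2$.
\end{lemma}

\begin{proof}
Choose a basis $\{1\}\cup\{f_\alpha\}$ of $B$, and put $x_\alpha=[f_\alpha]$ and
$q_{\alpha\beta}=q(f_\alpha,f_\beta)$. The $q_{\alpha\beta}$ generate $I_B$, and
$q_{\alpha\beta}\equiv x_\alpha x_\beta$ modulo $z$. So there is a surjection
\[\phi:I_B^s/zI_B^s\longrightarrow\mathfrak n^{2s},\]
where $\mathfrak n$ is the homogeneous maximal ideal of $S_B/(z)=\K[x_\alpha]$. In degree $2s+c$,
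the source is spanned by the products
$q_{\alpha_1\beta_1}\cdots q_{\alpha_s\beta_s}x_{\gamma_1}\cdots x_{\gamma_c}$. Let $c\geq1$. The
identity
\[[g]\,q(f,h)-[h]\,q(f,g)=z\big(q(h,fg)-q(g,fh)\big)\]
shows that the class of such a product does not change when $\gamma_1$ is exchanged with any other
index. These transpositions generate the symmetric group, so the class depends only on the monomial
to which it is mapped. Therefore $\phi$ is bijective in degrees greater than $2s$.

Both $\mathfrak n^{2s}$ and $\ker\phi$, which is a sum of copies of $\K(-2s)$, have linear
resolutions over $\K[x_\alpha]$. Since $z$ is regular on $I_B^s$, the first assertion follows. We
have also shown that
\[(S_B)_a=(I_B^s)_a+z(S_B)_{a-1}\quad\text{and}\quad(I_B^s:z)_a=(I_B^s)_a\qquad\text{for }a\geq2s.\]
The second equality with $s=j+1$ shows that $z$ is injective on $M_j(B)_a$ for $a\geq2j+2$. Now let
$a\geq2j+1$ and $F\in(I_B^j)_{a+1}$. By the first equality, $F\equiv zF'$ modulo $I_B^{j+1}$ for
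some $F'$ of degree $a$, and $F'\in I_B^j$ by the second. So $z:M_j(B)_a\to M_j(B)_{a+1}$ is onto.
\end{proof}

To pass from $I_B$ to $I$, we use the symmetric product
$\pi:X^a\to X^{(a)}=X^a/\mathfrak S_a$. The scheme $X^{(a)}$ is projective, $\pi$ is finite, and the
closed points of $X^{(a)}$ are the effective zero-cycles of degree $a$. It is covered by the open sets
\[U^{(a)}=\Spec\Gamma_a(B),\qquad\Gamma_a(B)=(B^{\otimes a})^{\mathfrak S_a},\]
where $U=\Spec B$ runs over the affine open subsets of $X$. A line bundle $L$ is trivial near any
finite set of points, so $L^{\boxtimes a}$ descends to the line bundle
$L^{(a)}=(\pi_*L^{\boxtimes a})^{\mathfrak S_a}$. It is multiplicative in $L$, and it is ample or nef
if $L$ is.

Let $\cS_a$ be the sheaf of $\mathfrak S_a$-coinvariants of $\pi_*\cO_{X^a}$. For $a\geq2s$, let
$\cJ_{s,a}\subset\cS_a$ be the image of
$\pi_*(\cI_\Delta^{\boxtimes s}\boxtimes\cO_{X^{a-2s}})$, and put $\cJ_{s,a}=0$ for $a<2s$. Set
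$\cM_{j,a}=\cJ_{j,a}/\cJ_{j+1,a}$. These are coherent sheaves on $X^{(a)}$, and their sections over
$U^{(a)}$ are $(S_B)_a$, $(I_B^s)_a$ and $M_j(B)_a$. They are defined by finitely many cokernels and
images. So by Observation \ref{standard}, for fixed $a$ and $L\gg0$,
\begin{equation}\label{sections}
H^0(\cS_a\otimes L^{(a)})=S_a,\quad H^0(\cJ_{s,a}\otimes L^{(a)})=(I^s)_a,\quad
H^0(\cM_{j,a}\otimes L^{(a)})=(M_j)_a.
\end{equation}
If $\sigma\in V$ has no zero on $U$, then restriction to $U^{(a)}$ is induced by $v\mapsto[v/\sigma]$.

For $u\in B$, let $\theta_u$ be the algebra endomorphism $[f]\mapsto[uf]$ of $S_B$. In degree $a$, it
is multiplication by $u^{\otimes a}\in\Gamma_a(B)$. Since $\K$ is infinite, the elements
$u^{\otimes a}$ span $\Gamma_a(B)$.

\begin{lemma}\label{sheaf}
Let $b\geq2j+1$. The sheaf $\cO_X\boxtimes\cM_{j,b}$ on $X\times X^{(b)}$ has a coherent quotient $\cG$
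such that, over each set $U\times U^{(b)}$ with $U=\Spec B$, the quotient map is
\[\mu:B\otimes_\K M_j(B)_b\longrightarrow G_j(B),\qquad f\otimes m\mapsto f\overline m.\]
If $(x,D)$ is a closed point of the support of $\cG$, then $x$ has multiplicity at least $b-j$ in $D$.
\end{lemma}

\begin{proof}
The map $\mu$ is $B$-linear and surjective. Let $N_B$ be its kernel. For $\xi=\sum f_i\otimes m_i$,
put $m_\xi=\sum[f_i]m_i$. Then $\xi\in N_B$ if and only if $z^cm_\xi=0$ for some $c$. Moreover, for
$u\in B$ and $c\geq0$,
\begin{equation}\label{theta}
\overline{\theta_u(z^cm_\xi)}=u^{c+1}\,\mu\big((1\otimes u^{\otimes b})\xi\big).
\end{equation}

Let $\xi\in N_B$ and $g\in B$, and take $u=1+\lambda g$ with $\lambda\in\K$. For large $c$, the right
side of \eqref{theta} vanishes for every $\lambda$, and hence vanishes as an element of
$G_j(B)[\lambda]$. Since $1+\lambda g$ is a nonzerodivisor on $G_j(B)[\lambda]$, the polynomial
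$\mu((1\otimes u^{\otimes b})\xi)$ is zero. Its coefficient of $\lambda^b$ is
$\mu((1\otimes g^{\otimes b})\xi)$. Thus $N_B$ is a $B\otimes\Gamma_b(B)$-submodule.

Next, we claim that $N_{B_g}$ is the localization of $N_B$ at $g\otimes g^{\otimes b}$. Clearly $N_B$
maps into $N_{B_g}$. Conversely, suppose that $\xi\in B\otimes M_j(B)_b$ maps into $N_{B_g}$. Then
some $z^cm_\xi$ maps to zero in $M_j(B_g)_{b+c+1}$, which is the localization of $M_j(B)_{b+c+1}$ at
$g^{\otimes(b+c+1)}$. So $\theta_u(z^cm_\xi)=0$ for a power $u$ of $g$. By \eqref{theta},
$(u^{c+1}\otimes u^{\otimes b})\xi\in N_B$, which proves the claim.

The sets $U\times U^{(b)}$ cover $X\times X^{(b)}$. A finite subset of the intersection of two affine
open sets has a neighborhood which is principal in both. Hence the $N_B$ glue to a coherent subsheaf
$\cN$ of $\cO_X\boxtimes\cM_{j,b}$, and we let $\cG$ be the quotient.

It remains to bound the support. The $B$-module $G_j(B)$ is generated by the elements $\overline m$
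with $m=z^{b-2j}\prod_{i=1}^jq(f_i,h_i)$. From the identity
\[z\,\theta_u\big(q(f,h)\big)=[u]\,q(uf,h)-[uf]\,q(u,h)\]
we obtain
\[u^{\otimes b}\cdot\overline m=\overline{\theta_u(m)}
=u^{b-j}\prod_{i=1}^j\Big(\overline{q(uf_i,h_i)}-f_i\,\overline{q(u,h_i)}\Big).\]
Taking $u=1+\lambda g$ again, we get
\[(1+\lambda g)^{\otimes b}\,G_j(B)[\lambda]\subseteq(1+\lambda g)^{b-j}\,G_j(B)[\lambda].\]
Let $(x,D)\in U\times U^{(b)}$ be in the support, with $D=y_1+\dots+y_b$. The fiber of $\cG$ at this
point is nonzero, so $(1+\lambda g(x))^{b-j}$ divides $\prod_i(1+\lambda g(y_i))$ in $\K[\lambda]$.
Choosing $g$ with $g(x)=1$ and $g(y_i)=0$ for all $y_i\neq x$ completes the proof.
\end{proof}

We can now control the local cohomology of a single module $M_j$.

\begin{proposition}\label{fixed}
Fix $j\geq0$. The following hold for $L\gg0$.
\begin{enumerate}
\item $H^i(X,\tM_j(a))=0$ for all $i\geq1$ and $a\geq j+1$.
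\item The map $(M_j)_a\to H^0(X,\tM_j(a))$ is surjective for all $a\geq2j+1$ and bijective for all
$a\geq2j+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $b\geq2j+1$. Let $\cN$ and $\cG$ be as above, and let $p_1,p_2$ be the projections of
$X\times X^{(b)}$. Let $\cF$ be $\cN$ or $\cG$. By Fujita's theorem,
$\cF\otimes(H^e\boxtimes L^{(b)})$ has no higher cohomology for $L\gg0$ and all large $e$. Hence
$R^ip_{1*}(\cF\otimes p_2^*L^{(b)})=0$ for $i>0$. By \eqref{sections}, we get a surjection
\[\alpha:\cO_X\otimes(M_j)_b\longrightarrow\cE:=p_{1*}(\cG\otimes p_2^*L^{(b)}).\]
Since $M_j$ is generated in degree $2j$, there is also a surjection
$\beta:\cO_X\otimes(M_j)_b\to\tM_j(b)$.

\smallskip\noindent\textbf{Claim:} $\ker\alpha=\ker\beta$.

Let $\sigma\in V$ vanish at no associated point of $X$, and let $U=\Spec B$ be the complement of its
zero set. Then $v\mapsto v/\sigma$ embeds $V$ in $B$ and induces a surjection $S/(\sigma-1)\to B$. If
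$\mathfrak b$ is the kernel, then the sections of $\tM_j(b)$ over $U$ are
$\mathfrak b^j/\mathfrak b^{j+1}$. Now $S_B/(z-1)$ is a polynomial ring over $S/(\sigma-1)$. After
subtracting elements of $S/(\sigma-1)$ from the new variables, we may assume that they lie in
$\mathfrak a$. Then $\mathfrak a$ is generated by $\mathfrak b$ and these variables, so
$\mathfrak b^j/\mathfrak b^{j+1}\to G_j(B)$ is injective. Therefore, over $U$, the kernel of $\beta$ is
the kernel of
\[B\otimes(M_j)_b\longrightarrow G_j(B)=\Gamma(U\times U^{(b)},\cG\otimes p_2^*L^{(b)}).\]
Given a closed point $x\in X$, we can cover $X^{(b)}$ by finitely many such sets $U^{(b)}$ with
$x\in U$. The stalk $\cE_x$ embeds in the product of the corresponding localizations $G_j(B)_x$. Hence
$\ker\alpha_x=\ker\beta_x$, as claimed.

\smallskip
Thus $\cE\cong\tM_j(b)$, and for all $i$ and $a$,
\begin{equation}\label{formula}
H^i(X,\tM_j(a))=H^i\big(X\times X^{(b)},\ \cG\otimes(L^{a-b}\boxtimes L^{(b)})\big).
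\end{equation}
By Lemma \ref{sheaf}, the support of $\cG$ lies in the image of the finite morphism
\[X\times X^j\longrightarrow X\times X^{(b)},\qquad
(x,y_1,\dots,y_j)\mapsto\big(x,\ (b-j)x+y_1+\dots+y_j\big).\]
The pullback of $L^{a-b}\boxtimes L^{(b)}$ under this morphism is $L^{a-j}\boxtimes L^{\boxtimes j}$.
Ampleness and nefness can be tested on the reduced scheme and on a finite cover. So, on the
scheme-theoretic support of $\cG$, the bundle $H'=H^{j+1-b}\boxtimes H^{(b)}$ is ample, and
$(L^{a-b}\boxtimes L^{(b)})\otimes H'^{-d_0}$ is nef whenever $a\geq j+1$, $d_0\geq0$ and
$L\otimes H^{-d_0}$ is nef. Since $\cG$ does not depend on $L$, Fujita's theorem gives (1).

For $a=b$, formula \eqref{formula} shows that the map in (2) is obtained from
$\psi:\cM_{j,b}\to p_{2*}\cG$ by twisting by $L^{(b)}$ and taking global sections. As $b>j$, the part
of the support of $\cG$ over $U^{(b)}$ lies in $U\times U^{(b)}$. Hence, over $U^{(b)}$, the map $\psi$
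is $M_j(B)_b\to G_j(B)$. By Lemma \ref{affine}, $\psi$ is surjective, and it is bijective if
$b\geq2j+2$. This proves (2) in any one degree, for $L\gg0$.

Put $r=\max\{2j+1,j+n+1\}$, and take $L$ so ample that (1) holds and (2) holds for $a\leq r+1$. Then
$\reg M_j\leq r$ by Observation \ref{standard}(1), which gives (2) in the remaining degrees.
\end{proof}

The positivity required in Proposition \ref{fixed} depends on $j$. We remove this dependence using the
fact that the normal cone of $X$ is, up to trivial factors, independent of the embedding.

\begin{theorem}\label{uniform}
For $L\gg0$, the following hold for all $j\geq0$ simultaneously.
\begin{enumerate}
\item $H^i(X,\tM_j(a))=0$ for $i\geq1$ and $a\geq\max\{j+1,\,2j+1-n\}$.
\item The map $(M_j)_a\to H^0(X,\tM_j(a))$ is surjective for $a\geq2j+1$ and bijective for $a\geq2j+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a closed point $x\in X$, let $G_x=\bigoplus_j(\tM_j)_x$. This is a standard graded
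$\cO_{X,x}$-algebra. Let $\rho(x)\geq0$ be its regularity, defined by local cohomology with respect to
the irrelevant ideal. The Koszul homology of $G_x$ on any finite set of generators of degree one
satisfies $(H_t)_j=0$ for $j>t+\rho(x)$; see \cite{BCV21}.

The number $\rho(x)$ does not depend on $L$. Indeed, a minimal Cohen presentation
$\widehat\cO_{X,x}=\K[[u_1,\dots,u_k]]/\mathfrak c$ is unique up to isomorphism, and the presentation
given by the embedding arises from it by adjoining variables to both the ring and the ideal. So
$G_x\otimes\widehat\cO_{X,x}$ is a polynomial ring over $\bigoplus\mathfrak c^j/\mathfrak c^{j+1}$.
Neither completion of the base nor adjunction of variables changes the regularity. Using one embedding
and a finite affine cover, we see that $\rho=\sup_x\rho(x)$ is finite.

Take $L$ so ample that Proposition \ref{fixed} holds for all $j\leq\rho+2n+2$. Let $j>\rho+2n+2$, and
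assume that (1) and (2) hold for smaller indices. Fix $e\geq1-n$ and consider the Koszul complex with
terms
\[\cK_t=\textstyle\bigwedge^tW\otimes\tM_{j-t}\big(2(j-t)+e\big).\]
For $0\leq t\leq n+2$, we have $j-t>\rho+n$. Hence the complex is exact at $\cK_0,\dots,\cK_{n+2}$, and
by induction $\cK_1,\dots,\cK_{n+2}$ have no higher cohomology. Let $\cZ_t\subseteq\cK_t$ be the sheaf
of cycles, so that $\cZ_0=\cK_0$. For $t=0,1,2$ and $i\geq1$, we get
$H^i(\cZ_t)\cong H^{i+n}(\cZ_{t+n})=0$. The case $t=0$ proves (1). The cases $t=1,2$ show that
\[H^0(\cK_2)\longrightarrow H^0(\cK_1)\longrightarrow H^0(\cK_0)\longrightarrow0\]
is exact. This sequence receives a map from the complex
\[\textstyle\bigwedge^2W\otimes(M_{j-2})_{2j-4+e}\longrightarrow W\otimes(M_{j-1})_{2j-2+e}
\longrightarrow(M_j)_{2j+e},\]
whose last arrow is onto. By induction, the comparison maps on the first two terms are surjective for
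$e\geq1$ and bijective for $e\geq2$. A diagram chase gives the same for the third term, which is (2).
\end{proof}

The exact value of the regularity is decided by the top cohomology, which we treat in the next two
lemmas.

\begin{lemma}\label{lower}
Let $I$ be an ideal generated by quadrics such that $X=\Proj S/I$ has dimension $n\geq1$ and contains
no line. If $H^n(X,\cO_X(w))\neq0$, then $\reg(I^s)\geq s+n+1+w$ for all $s\geq1$.
\end{lemma}

\begin{proof}
Choose a closed point $y\in X$ and a vector $v$ representing it. Let $\partial^{[k]}F$ be the
coefficient of $\tau^k$ in $F(x+\tau v)$. These operators extend to localizations of $S$. The operator
$\partial^{[s-1]}$ maps $I^s$ into $I$, and for quadrics $q_i\in I$,
\[\partial^{[s-1]}(Fq_1\cdots q_{s-1})\equiv F\,\partial^{[1]}q_1\cdots\partial^{[1]}q_{s-1}\pmod I.\]
With $a=s-1+w$, we obtain $\K$-linear maps of sheaves
\[\tM_{s-1}(a)\longrightarrow\widetilde{S/I^s}(a)\longrightarrow\cO_X(w)\]
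whose composite is $\cO_X$-linear. If the linear forms $\partial^{[1]}q$, $q\in I_2$, all vanished at a
point $x\neq y$ of $X$, then the line through $x$ and $y$ would lie in $X$. So the composite is onto away
from $y$, and hence it is onto on $H^n$. Therefore $H^{n+1}_\m(S/I^s)_a\neq0$.
\end{proof}

\begin{lemma}\label{top}
If $H^n(X,\cO_X)=0$ and $0\leq j<n$, then $H^n(X,\tM_j(j))=0$ for $L\gg0$.
\end{lemma}

\begin{proof}
We may assume that $j\geq1$, so that $n\geq2$. Let $E_L$ be the kernel of $H^0(L)\otimes\cO_X\to L$. On
$X\times X^{2j}$, let $\cF$ be the tensor product of the ideal sheaves of the diagonals $\{x_0=x_t\}$,
$1\leq t\leq2j$, and let $p_2$ be the projection to $X^{2j}$. The natural map $\cF\to\cO$ is an
isomorphism outside a closed set which is finite over $X^{2j}$. As $n\geq2$, it follows that
$R^np_{2*}\cF=H^n(X,\cO_X)\otimes\cO=0$. Since $\cI_\Delta$ is flat over $X$, the K\"unneth formula and
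Fujita's theorem give, for all $L_1,\dots,L_{2j}\gg0$,
\begin{equation}\label{kunneth}
H^n(X,E_{L_1}\otimes\dots\otimes E_{L_{2j}})
=H^n\big(\cF\otimes p_2^*(L_1\boxtimes\dots\boxtimes L_{2j})\big)=0.
\end{equation}

Fix a power $L''$ of $H$ which is large enough for \eqref{kunneth}, and write $L=L'\otimes L''$. The
sections $h\otimes h'-h'\otimes h$, with $h,h'\in H^0(L'')$, generate
$\cI_\Delta\otimes(L''\boxtimes L'')$. So for $L\gg0$, their products with sections of $L'\boxtimes L'$
span $H^0(\cI_\Delta\otimes(L\boxtimes L))$, which maps onto $W$. This means that $W$ is spanned by the
$2\times2$ minors of the multiplication table $H^0(L')\otimes H^0(L'')\to V$. Hence $\tM_1$ is a quotient
of the pullback to $X$ of the conormal bundle $\Omega\boxtimes\Omega$ of the Segre embedding of
$\PP(H^0(L'))\times\PP(H^0(L''))$. In other words, $E_{L'}\otimes E_{L''}$ maps onto $\tM_1(1)$. Then
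$(E_{L'}\otimes E_{L''})^{\otimes j}$ maps onto $\tM_j(j)$. As $H^n$ is right exact, \eqref{kunneth}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\epsilon=1$ if $H^n(X,\cO_X)\neq0$, and let $\epsilon=0$ otherwise. Theorem \ref{uniform} and Lemma
\ref{top} give
\[\reg M_j\leq\max\{2j+1,\ j+n+\epsilon\}\qquad\text{for all }j\geq0.\]
Since $S/I^s$ has a filtration with quotients $M_0,\dots,M_{s-1}$, we get
$\reg(I^s)\leq\max\{2s,s+n+\epsilon\}$.

For $L\gg0$, the scheme $X$ contains no line. Also $H^n(X,L^{-1})\neq0$, since it is dual to
$H^0(X,\omega_X\otimes L)$, where $\omega_X\neq0$ is the dualizing sheaf. Lemma \ref{lower} with
$w=\epsilon-1$ gives $\reg(I^s)\geq s+n+\epsilon$, and clearly $\reg(I^s)\geq2s$. This proves (1). The
same filtration and Theorem \ref{uniform}(2) show that $H^0_\m(S/I^s)_a=0$ for $a\geq2s$, which is (2).

For (3), we need $\Tor_t^S(I^s,\K)_a=0$ for $t\leq p$ and $a>2s+t$. By (1), only the finitely many
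triples $(s,t,a)$ with $s\leq n$ and $a\leq t+2n+1$ remain. The terms $\bigwedge^tB\otimes(I_B^s)_{a-t}$
of the Koszul complex of $I_B^s$ in degree $a$, and its differentials, are induced by elements of the
group algebra of $\mathfrak S_a$ acting on $B^{\otimes a}$. As in \eqref{sections}, they form a complex
of coherent sheaves on $X^{(a)}$. For $L\gg0$, the global sections of its twist by $L^{(a)}$ form the
Koszul complex of $I^s$ in degree $a$. By Lemma \ref{affine}, the complex of sheaves is exact at the
$t$-th term. Now apply Observation \ref{standard}(2).
\end{proof}

\begin{example}
Let $X$ be a projective scheme of dimension three and let $L\gg0$. If $H^3(X,\cO_X)\neq0$, then the
regularities of $I,I^2,I^3,\dots$ are $5,6,7,8,10,12,\dots$. Otherwise they are $4,5,6,8,10,12,\dots$.
In general, the first power with a linear resolution is the $(\reg(I)-1)$-th.
\end{example}

\section{Regularity of powers of ideals with linear syzygies}

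We now prove Theorem \ref{main2} and Theorem \ref{main3}(1). We compute the constant term on the stalks
of the Rees algebra, following Eisenbud and Harris \cite{EH} and Chardin \cite{Char}. For $W'=W$, the
hypotheses below are those used by Vermeire \cite{Ver01} to study secant varieties, and the description
of the fibers as linear spaces is taken from there.

\begin{theorem}\label{criterion}
Let $I$ be an ideal of a polynomial ring $S$ generated by a space $W\neq0$ of quadrics. Suppose that
there is a subspace $W'\subseteq W$ such that
\begin{enumerate}
\item for $f\in W'$ and $g\in W$, the Koszul syzygy of $f$ and $g$ is generated by linear syzygies of
$I$, and
\item the projective zero set of $W'$ contains no line and no conic.
\end{enumerate}
Then $\reg(I^s)=2s$ for $s\gg0$.
\end{theorem}

\begin{proof}
Let $T=\Sym W$, with variables $t_g$ for $g\in W$. Let $R$ be the Rees algebra of $I$, bigraded by
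$R_{(e,s)}=(I^s)_{2s+e}$. It is a quotient of $S\otimes T$. The graded $T$-modules
\[H^i_\m(R)_{(e,*)}=\bigoplus_sH^i_\m(I^s)_{2s+e}\]
are finitely generated, and they vanish for large $e$, as a bigraded free resolution of $R$ shows. It
suffices to prove that they have finite length for $e>-i$.

Fix a closed point $y\in\Proj T$, viewed as a functional on $W$, and let $O$ be its local ring. Let $R'$
be the homogeneous localization of $R$ at $y$. We must show that $H^i_\m(R')_e=0$ for $e>-i$. We may
assume that $R'\neq0$. Then $R'$ is a domain containing $S$, so $H^0_\m(R')=0$.

Let $C$ be the quotient of $S\otimes O$ by the linear forms coming from the linear syzygies of $I$. It
maps onto $R'$, and the closed fiber $\Lambda$ of $\Proj C\to\Spec O$ is a linear subspace of $\Proj S$.
By (1),
\[y(f)g-y(g)f\quad\text{vanishes on $\Lambda$ for all $f\in W'$ and $g\in W$.}\]
If $y(W')=0$, then $W'$ vanishes on $\Lambda$, so $\dim\Lambda\leq0$ by (2). If $y(f)\neq0$ for some
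$f\in W'$, then $W$ vanishes at the zeros of $f$ in $\Lambda$. By (2), either $\dim\Lambda\leq0$, or
$\Lambda$ is a line on which $f$ does not vanish identically.

If $\dim\Lambda\leq0$, then $C_1$ is a cyclic $O$-module by Nakayama's lemma. The domain $R'$ is then a
polynomial ring in one variable over $R'_0$, and the assertion is clear.

In the remaining case, $C$ is a quotient of $O[x_0,x_1]$ by linear forms. Let $\cJ_1\subseteq\cJ_2$ be
the ideal sheaves of $\Proj C$ and $\Proj R'$ in $\PP^1_O$. The functor $H^1$ is right exact on
$\PP^1_O$, and $\cJ_1$ is a quotient of a sum of copies of $\cO(-1)$. Hence $H^1(\cJ_1(e))=0$ for
$e\geq0$. After inverting $f$, the relations $ft_g-gt_f$ define the Rees algebra, so $C_f=R'_f$. Thus
$\cJ_2/\cJ_1$ is supported on the zero set of a binary quadric which represents $f$. This quadric is
nonzero modulo the maximal ideal of $O$, so its zero set is finite over $O$, and hence affine. It follows
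that
\[H^1_\m(R')_e=H^1(\cJ_2(e))=0\qquad\text{for }e\geq0.\]
Finally, $H^2_\m(R')_e$ is a quotient of $H^1(\PP^1_O,\cO(e))$, which is zero for $e\geq-1$, and
$H^i_\m(R')=0$ for $i>2$.
\end{proof}

Theorem \ref{main2} is the case $W'=W$. By \cite{Gr}, it applies for instance to a smooth complex curve
of genus $g$ embedded by a complete linear system of degree at least $2g+3$. The freedom to choose $W'$
gives the following result, in which $I$ need not be linearly presented.

\begin{corollary}\label{threshold}
With the notation of Theorem \ref{main3}, suppose that $d\geq3$ and that $J$ is generated in degrees less
than $2d$. Then $\reg(I^s)=2s$ for $s\gg0$.
\end{corollary}

\begin{proof}
Let $Q\subset\Sym(P_d)$ be the ideal of $P^{(d)}$. Over any field, it is generated by quadrics and is
linearly presented \cite{BCR}. The $\Sym(P_d)$-module $E=\bigoplus_{a\geq0}P_{da+1}$ is generated by
$P_1$. It is presented by the linear relations $[hx_i]\otimes x_k-[hx_k]\otimes x_i$ with $h\in P_{d-1}$.
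Indeed, as in Lemma \ref{affine}, these relations allow us to permute arbitrarily the $da+1$ variables
occurring in a monomial generator.

For $0\neq F\in J_{2d-1}$, let $Q_F\subset\Sym(P_d)$ be the preimage of $FP\cap P^{(d)}$. Then
$Q_F/Q\cong E(-2)$, so $Q_F$ is generated by quadrics and is linearly presented. Since
$J_{2d}=P_1J_{2d-1}$, the ideal $I$ is generated by the images of $Q$ and of the $Q_F$. So the image $W'$
of $Q_2$ satisfies condition (1) of Theorem \ref{criterion}. Its zero set lies in the Veronese variety,
on which every curve has degree at least $d\geq3$. Thus condition (2) holds as well.
\end{proof}

\begin{example}
The degree bound is sharp. If $J$ is generated by one form of degree $2d$, then $I=Q+(f)$ for a quadric
$f\notin Q$. Since $Q$ is prime, $I^s/QI^{s-1}\cong P^{(d)}(-2s)$. This module is not linearly presented,
and $QI^{s-1}$ is generated in degree $2s$. Hence no power of $I$ is linearly presented. Together with
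Corollary \ref{threshold}, this proves Theorem \ref{main3}(1).
\end{example}

Corollary \ref{threshold} applies to every quadratic algebra, in particular to the quotients by the
binomial edge ideals and parity binomial edge ideals studied in \cite{JKS}. Our argument does not reach
the second Veronese ring.

\begin{question}
If $J$ is generated by quadrics, do all large powers of the ideal of $(P/J)^{(2)}$ have linear
resolutions?
\end{question}

\section{Regularity of powers of Veronese ideals}

In this section $\chara\K=0$, and we prove the remaining parts of Theorem \ref{main3}. We use the
following standard facts about a $0$-regular vector bundle $\cE$ on $\PP^m$. It has a resolution with
terms $F_t\otimes\cO(-t)$, where $F_0=H^0(\cE)$. For any resolution of this shape, the sequence
\begin{equation}\label{presentation}
F_1\otimes P_{e-1}\longrightarrow F_0\otimes P_e\longrightarrow H^0(\cE(e))\longrightarrow0
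\end{equation}
is exact for $e\geq1$. Moreover, if $\cF$ is a $0$-regular coherent sheaf, then $\cE\otimes\cF$ is
$0$-regular and $H^0(\cE)\otimes H^0(\cF)\to H^0(\cE\otimes\cF)$ is onto.

\begin{notation}
Let $d\geq2$ and $L=\cO_{\PP^m}(d)$. Let $Q\subset S=\Sym(P_d)$ be the ideal of $P^{(d)}$, and put $W=Q_2$
and $M_j=Q^j/Q^{j+1}$. Let $Q^{(s)}=(Q^s)^{\sat}$ be the symbolic power. The twisted conormal bundle
$\cC=\tM_1\otimes L$ is the subbundle of $P_d\otimes\cO_{\PP^m}$ whose fiber at $x$ consists of the forms
singular at $x$. We have $\tM_j\otimes L^a=\Sym^j\cC\otimes L^{a-j}$.
\end{notation}

\begin{lemma}\label{bott}
The bundle $\cC$ is $2$-regular with respect to $\cO_{\PP^m}(1)$. If $i\geq1$ and
$H^i(\Sym^j\cC\otimes L^w)\neq0$, then either $w+i\leq j$ or $dw\leq-m-1$.
\end{lemma}

\begin{proof}
Let $\cR=\Omega_{\PP^m}(1)$, whose fiber at $x$ consists of the linear forms vanishing at $x$. Take the
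degree $d$ part of the standard resolution of the square of an ideal of linear forms. This resolves $\cC$
by the bundles $\mathbb S_{(2,1^t)}\cR\otimes P_{d-2-t}$, $t\geq0$, where $\mathbb S_\lambda$ denotes a
Schur functor. By Bott's theorem \cite[Chapter 4]{Wey}, if $k\geq1$ and
$H^k(\mathbb S_\lambda\cR\otimes\cO(e))\neq0$, then
\[\lambda_k\geq e+k+1,\qquad\text{and}\qquad\lambda_{k+1}\leq e+k\ \text{ if }k<m.\]
So $\mathbb S_\lambda\cR$ is $\lambda_1$-regular, and $\cC$ is $2$-regular.

The bundle $\Sym^j\cC$ is a summand of $\cC^{\otimes j}$. The $t$-th term of the induced resolution of
$\cC^{\otimes j}$ is a sum of bundles $\mathbb S_\lambda\cR$, where $|\lambda|=2j+t$ and $\lambda$ has at
most $j+t$ rows. Hence $H^k(\mathbb S_\lambda\cR\otimes L^w)\neq0$ for some such $t$ and $\lambda$, with
$k=i+t$.

If $dw+k<0$, then $k=m$, and so $dw\leq-m-1$. Otherwise $\lambda_k\geq1$, which gives $i\leq j$. This
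suffices when $w\leq0$. When $w>0$, we have $2j+t\geq k\lambda_k\geq k(2w+2)\geq2w+2i+2t$, and again
$w+i\leq j$.
\end{proof}

The next result is the analogue of Theorem \ref{uniform}(2) for every $d\geq2$. The surjectivity for
$j=1$ is due to Wahl \cite{Wahl}.

\begin{proposition}\label{veronese-sections}
For all $j\geq0$, the map $(M_j)_a\to H^0(\tM_j\otimes L^a)$ is surjective for $a\geq2j+1$ and bijective
for $a\geq2j+2$.
\end{proposition}

\begin{proof}
The case $j=0$ is clear. Write elements of $P\otimes P$ as polynomials in two sets of variables $x$ and
$y$, and split $P_1\otimes P_1=\Sigma\oplus\Lambda$ into its symmetric and skew parts. Products and
powers of these spaces are taken in the ring $P\otimes P$. The space $\Lambda$ generates the ideal of
maximal minors of a generic matrix with two rows, whose powers are primary \cite{BV}. So
$H^0(\cC\otimes L^e)$ is the part of the ideal $(\Lambda^2)$ of bidegree $(de,d)$. In particular,
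\[\overline W:=H^0(\cC\otimes L)=\Lambda^2(\Sigma+\Lambda)^{d-2},\]
and polarization identifies $W$ with the symmetric part of $\overline W$.

\smallskip\noindent\emph{Surjectivity.} The space $H^0(\cC\otimes L^2)$ is spanned by the elements
$\omega\,h(x)f_1(x)f_2(x)f_3(y)$, with $\omega\in\Lambda^2$, $h\in P_2$ and $f_i\in P_{d-2}$. Such an
element is symmetric in $f_1,f_2$. Modulo $WP_d$, where $P_d$ acts in the variables $x$, it is skew in
$f_2,f_3$. A trilinear map with these two symmetries is zero, so $\overline WP_d=WP_d$. Applying this
equality $j$ times, and using that $\cC\otimes L$ is $0$-regular, we get
\[W^jP_{de}=\overline W^jP_{de}=H^0(\Sym^j\cC\otimes L^{j+e})\qquad\text{for }e\geq1,\]
where the products are now taken in the ring of sections of $\Sym\cC$ and its twists.

\smallskip\noindent\emph{Injectivity for $j=1$.} We show that $Q^{(2)}_a=(Q^2)_a$ for $a\geq4$. Let $\nu$
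be the Veronese map on vectors. For $F\in Q^{(2)}_4$, we have
\[F\big(\alpha\nu(x)+\beta\nu(y)\big)=\alpha^2\beta^2\varphi_F(x,y)\]
with $\varphi_F$ symmetric. The form $\varphi_F$ is obtained by evaluating the class of $F$ in
$H^0(\Sym^2\cC\otimes L^2)$ at $\nu(y)$. This space is spanned by products of two elements of
$\overline W$, so $\varphi_F\in\Lambda^4(\Sigma+\Lambda)^{2d-4}$.

For linear forms $u,v$, write $u\circ v$ and $u\wedge v$ for $u(x)v(y)+v(x)u(y)$ and $u(x)v(y)-v(x)u(y)$.
The identity
\[(u\wedge v)(u'\wedge v')=(u\circ v')(v\circ u')-(u\circ u')(v\circ v')\]
shows that $\Lambda^2\subseteq\Sigma^2$. As $\varphi_F$ is symmetric, it therefore lies in
$\Lambda^4\Sigma^{2d-4}=(\Lambda^2\Sigma^{d-2})^2$. Since $\Lambda^2\Sigma^{d-2}\subseteq W$, there is an
element $F'\in(Q^2)_4$ with $\varphi_{F'}=\varphi_F$. Then $F-F'$ vanishes on all secant lines of the
Veronese variety.

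The ideal of the variety of secant lines is generated by the $3\times3$ minors of the catalecticant
matrices \cite{Kan,Rai12}. The entries of such a matrix span $P_d$, and its $2\times2$ minors lie in $Q$.
In characteristic zero, the ideals of minors of any matrix satisfy $I_1I_3\subseteq I_2^2$,
\cite[Section 10]{BV}. So $F\in Q^2$.

For $a\geq5$, surjectivity for $j=2$ gives $Q^{(2)}_a=(Q^2)_a+Q^{(3)}_a$. Euler's formula gives
$Q^{(3)}_a\subseteq S_1Q^{(2)}_{a-1}$, and we conclude by induction on $a$.

\smallskip\noindent\emph{Injectivity for $j\geq2$.} Here tensor products of modules are over $P^{(d)}$. Let
$N=\bigoplus_{a\geq2}H^0(\tM_1\otimes L^a)$. By the preceding steps, the map $M_1\to N$ has kernel
concentrated in degree $3$ and cokernel concentrated in degree $2$. The module $M_1$ is linearly presented
because $Q$ is \cite{BCR}, and $N$ is linearly presented by \eqref{presentation}.

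Let $M$ be a linearly presented module generated in degree $2j-2$. Then $\K(-3)\otimes M$ and
$\Tor_1(\K(-2),M)$ are concentrated in degree $2j+1$. Factoring $M_1\to N$ through its image, we see that
$M_1\otimes M\to N\otimes M$ is injective in degrees at least $2j+2$. Replacing one factor at a time, we
find that $M_1^{\otimes j}\to N^{\otimes j}$ is injective in these degrees.

Now apply \eqref{presentation} to the $j$-th tensor power of the resolution of $\cC\otimes L$. This gives
\[(N^{\otimes j})_{2j+e}=H^0\big((\cC\otimes L)^{\otimes j}\otimes L^e\big)\qquad\text{for }e\geq1,\]
so $N^{\otimes j}$ has no $\m$-torsion in these degrees. Hence $H^0_\m(M_1^{\otimes j})_a=0$ for
$a\geq2j+2$, and the same holds for the summand $\Sym^jM_1$. Since the Veronese variety is smooth, the
surjection $\Sym^jM_1\to M_j$ has a kernel of finite length. It is therefore onto on $H^0_\m$, and the
assertion follows.
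\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(2)]
Let $c=\lceil(m+1)/d\rceil$. By Lemma \ref{bott} and Proposition \ref{veronese-sections},
$\reg M_j\leq\max\{2j+1,\,j+m+1-c\}$ for all $j$. Hence $\reg(Q^s)\leq\max\{2s,\,s+m+1-c\}$. Since
$H^m(\PP^m,L^{-c})\neq0$, Lemma \ref{lower} gives the reverse inequality.
\end{proof}

Finally, we pass from $P$ to its quotients.

\begin{proof}[Proof of Theorem \ref{main3}(3)]
Note that $d\geq2$. Let $I'$ be the kernel of $S=\Sym(P_d)\to A^{(d)}$. A complement of $J_d$ in $P_d$
makes $S_0=\Sym(A_d)$ a subring of $S$, with $I'=IS+J_dS$. Then $S/I'^s$ is finite over $S_0$ and has
$S_0/I^s$ as a direct summand. So it suffices to bound $\reg(I'^s)$. Writing $\cI$ for the ideal sheaf of
$I'$, we must prove that
\begin{enumerate}
\item[(a)] $H^i(\cI^s(a))=0$ for $1\leq i\leq n+1$ and $a\geq\max\{s,2s-i\}$, and
\item[(b)] $(I'^s)_a=H^0(\cI^s(a))$ for $a\geq2s$.
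\end{enumerate}
Let $\cQ$ and $\cJ$ be the ideal sheaves of $Q$ and $J$. Filter $\cI^s(a)$ by the subsheaves
$\cI^{s-b}\cQ^b(a)$, $0\leq b\leq s$. The last one is $\cQ^s(a)$. The successive quotients are the sheaves
\[\cF_b=\cJ^c\otimes\Sym^b\cC\otimes L^{a-b},\qquad c=s-b\geq1,\]
on $\PP^m$. This is checked in formal coordinates in which $\cQ$ is generated by some of the variables,
and $\cI$ by these variables together with series in the others.

For (a), put $w=a-s\geq0$. Then $b\leq s-1\leq w+i-1$, so
\[\reg\cF_b\leq\delta c+2b-d(c+w)\leq-n+2b-2w\leq2i-2-n<i.\]
Thus $H^i(\cF_b)=0$. Also $H^i(\cQ^s(a))=H^i_\m(S/Q^s)_a$, and we claim that $H^i_\m(M_j)_a=0$ for $j<s$.
For $i=1$, this follows from Proposition \ref{veronese-sections}. For $i\geq2$, it follows from Lemma
\ref{bott}, since $a-j>0$ and $(a-j)+(i-1)>j$. This proves (a).

For (b), Proposition \ref{veronese-sections} gives $(Q^s)_a=H^0(\cQ^s(a))$. It remains to show that
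$(I'^cQ^b)_a$ maps onto $H^0(\cF_b)$. Write
\[\cF_b=(\cJ^c\otimes L^c)\otimes(\Sym^b\cC\otimes L^{a-s}).\]
Both factors are $0$-regular, so $H^0(\cF_b)$ is spanned by products of their sections. The sections of
the first factor are $(J^c)_{dc}=(J_d)^c$, and these come from $(I'^c)_c$. The sections of the second come
from $(Q^b)_{a-c}$ by Proposition \ref{veronese-sections}, because $a-c\geq2b+1$.
\end{proof}

\end{document}
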